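\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\dt}{{\triangle t}}
\newcommand{\difx}{\partial_x}
\newcommand{\inter}[1]{\llbracket #1\rrbracket}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\sL}{\mathsf L}
\newcommand{\se}{\mathsf e}
\newcommand{\Obs}{\mathcal O}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{\bf Sharp $\phi(\dt)$-controllability of the time-discrete stabilized Kuramoto-Sivashinsky system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

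\begin{abstract}
We consider the implicit Euler scheme for the stabilized Kuramoto-Sivashinsky system with one interior control. The couplings may be of order zero or one, and the quadratic convection term is allowed. We determine all the functions $\phi$ for which the scheme is $\phi(\dt)$-controllable in time $T$ (locally, in the nonlinear case). In particular, uniformly bounded controls can reach a target of size $(\dt)^{\theta/\dt}$ if and only if $\theta<T$. The size known before was $\exp(-C/(\dt)^{1/10})$, for the linear system with couplings of order zero. We also prove that the logarithm of the cost is of order $1/(T-\theta)$ as $\theta\to T$, and that for the linear scheme no control can improve on $(\dt)^{T/\dt}$ by more than a factor $e^{C/\dt}$ for all data. The main tool is a representation formula for the adjoint state, which replaces Carleman estimates.
\end{abstract}

\section{Introduction}

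Malomed, Feng and Kawahara \cite{MFK01} introduced the stabilized Kuramoto-Sivashinsky (SKS) system to describe waves in media that are both dissipative and dispersive. It reads
\begin{equation}\label{eq:sks}
\begin{cases}
u_t-\Gamma u_{xx}+cu_x=v_x,\\
v_t+\gamma v_{xxxx}+v_{xxx}+av_{xx}+vv_x=u_x,
\end{cases}
\end{equation}
with $\Gamma,\gamma>0$ and $a,c\in\R$. One interior control suffices for the local null-controllability of \eqref{eq:sks}. This was shown by Carleman estimates in \cite{CMP15} for a control in the fourth-order equation and in \cite{CC16} for a control in the heat equation. The periodic case is treated by the moment method in \cite{KM24}.

Null-controllability is lost when time is discretized, already for the heat equation \cite{Zhe08}. One can then only ask how close to zero the discrete state can be brought by controls that stay bounded as the time step vanishes. We answer this question for the implicit Euler discretization of \eqref{eq:sks}.

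\subsection{Problem formulation and main results}

Let $\Omega=(0,1)$, let $\omega\subset\Omega$ be open and nonempty, and let $T>0$. For an integer $M\ge1$ put $\dt=T/M$. The set of integers between $i$ and $j$ is written $\inter{i,j}$. For $n\in\inter{0,M-1}$, we consider
\begin{equation}\label{eq:scheme}
\begin{cases}
\dfrac{u^{n+1}-u^n}{\dt}+(-\Gamma\difx^2+c\difx)u^{n+1}=(\alpha_0+\alpha_1\difx)v^{n+1},\\[2mm]
\dfrac{v^{n+1}-v^n}{\dt}+(\gamma\difx^4+\difx^3+a\difx^2)v^{n+1}+(\nu_1u\difx u+\nu_2v\difx v)^{n+1}
=(\beta_0+\beta_1\difx)u^{n+1}+\chi_\omega h^{n+\frac12},\\[2mm]
u^{n+1}=v^{n+1}=\difx v^{n+1}=0\quad\text{on }\partial\Omega,\\
(u^0,v^0)=y_0\in[L^2(\Omega)]^2.
\end{cases}
\end{equation}
The coefficients $\alpha_i,\beta_i,\nu_i$ are real. We always assume
\begin{equation}\label{eq:coupling}
(\alpha_0,\alpha_1)\ne(0,0),
\end{equation}
since otherwise the control has no effect on $u$. System \eqref{eq:sks} corresponds to $\alpha_1=\beta_1=\nu_2=1$ and $\alpha_0=\beta_0=\nu_1=0$. The term $u\difx u$ is included to cover the model as it is written in \cite{HS21}. We put $y^n=(u^n,v^n)$, write $\nm{\cdot}$ for the norm of $[L^2(\Omega)]^2$, and set
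\[
\nm h_m=\Big(\sum_{n=0}^{m-1}\dt\,\nm{h^{n+\frac12}}_{L^2(\omega)}^2\Big)^{1/2},\qquad m\in\inter{1,M}.
\]
In the nonlinear case, \emph{the solution} of \eqref{eq:scheme} means the unique solution that stays in a certain ball around the origin, whose radius is independent of $\dt$ (see Lemma \ref{lem:nonlinear}).

Let $\phi$ be a positive function. Following \cite{Boy13,BHS20}, we call \eqref{eq:scheme} \emph{$\phi(\dt)$-controllable} if there are $K,\delta>0$ with the following property. For all small $\dt=T/M$ and all $\nm{y_0}\le\delta$, there is a control $h$ for which the solution exists and
\begin{equation}\label{eq:phi}
\nm h_M\le K\nm{y_0},\qquad \nm{y^M}\le K\sqrt{\phi(\dt)}\,\nm{y_0}.
\end{equation}
In the linear case $\nu_1=\nu_2=0$, smallness conditions on $y_0$ can be removed by scaling, here and below.

Hern\'andez-Santamar\'ia \cite[Theorem 1.1]{HS21} proved this property for $T<1$ and for the linear scheme with $\alpha_0=\beta_0=1$, $\alpha_1=\beta_1=0$, under the condition
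\[
\liminf_{\dt\to0}\ \phi(\dt)\,e^{C_1/(\dt)^{1/10}}>0
\]
for a suitable $C_1>0$. The first-order couplings and the nonlinearity are left as open problems in \cite[Section 5]{HS21}. Our main result covers both, and gives a necessary and sufficient condition on $\phi$.

\begin{theo}\label{thm:main}
Let $T>0$. System \eqref{eq:scheme} is $\phi(\dt)$-controllable if
\begin{equation}\label{eq:iff}
\limsup_{\dt=T/M\to0}\ \frac{\dt\,\log\phi(\dt)}{\log\dt}<2T.
\end{equation}
If $\overline\omega\ne[0,1]$, condition \eqref{eq:iff} is also necessary.
\end{theo}

Thus bounded controls reach a target of size $e^{-C/\dt}$ for every $C$, and of size $(\dt)^{\theta/\dt}$ exactly when $\theta<T$. Theorem \ref{thm:main} follows from two quantitative statements. Their constants depend only on $T$, $\omega$ and the coefficients of \eqref{eq:scheme}.

\begin{theo}\label{thm:upper}
There is $C>0$ such that, for all small $\dt$, all $\sigma\in[1/|\log\dt|,T]$ and all $\nm{y_0}\le e^{-C/\sigma}$, there is a control $h$ for which the solution of \eqref{eq:scheme} exists and
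\[
\nm h_M\le e^{C/\sigma}\nm{y_0},\qquad \nm{y^M}\le e^{C/\dt}(\dt)^{(T-\sigma)/\dt}\nm{y_0}.
\]
\end{theo}

\begin{theo}\label{thm:lower}
Assume that $\overline\omega\ne[0,1]$ and $\nu_1=\nu_2=0$. There are $C>0$ and $\sigma_0\in(0,T)$ such that the following holds for all small $\dt$.
\begin{enumerate}
\item[\upshape(i)] There is $y_0$ with $\nm{y_0}=1$ such that $\nm{y^M}\ge e^{-C/\dt}(\dt)^{T/\dt}$ for every control $h$.
\item[\upshape(ii)] For each $\sigma\in[1/|\log\dt|,\sigma_0]$ there is $y_0$ with $\nm{y_0}=1$ such that, for every control $h$,
\[
\nm{y^M}\le e^{-C/\dt}(\dt)^{(T-\sigma)/\dt}\quad\Longrightarrow\quad\nm h_M\ge e^{1/(C\sigma)}.
\]
\end{enumerate}
\end{theo}

Take $\sigma=1/|\log\dt|$ in Theorem \ref{thm:upper} and compare with (i). In the setting of Theorem \ref{thm:lower} we obtain
\[
\sup_{\nm{y_0}=1}\ \inf_h\ \nm{y^M}=\exp\Big(-\frac{T|\log\dt|}{\dt}+O\Big(\frac1\dt\Big)\Big),
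\]
and a target of this size is reached at a cost polynomial in $1/\dt$.

Earlier work on time-discrete parabolic control follows two lines. Spectral methods are used in \cite{Zhe08,EV10,BHLR11} for self-adjoint operators, and the moment method in \cite{BHS26} for boundary controls. In particular, \cite{BHLR11} obtains bounded controls and exponentially small final states from a spectral inequality. Discrete Carleman estimates are proved in \cite{BHS20,HS21} and, recently, for fully discrete schemes. L\"u and Wang \cite{LW26} treat the heat equation, with a target whose dependence on the time step is $\exp(-C/(\dt)^{2/5})$. For a scalar fourth-order equation with boundary controls, the corresponding power in \cite{BHPS26} is $1/5$. These two papers allow potentials and a space discretization, which we do not. We know of no earlier result that reaches the scale $(\dt)^{\theta/\dt}$ with bounded controls or gives a matching lower bound.

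Our proof combines the following ideas. We first express a state $w$ through the observations of $w,Lw,\dots,L^{N-1}w$, where $L$ is the adjoint spatial operator, up to a remainder of order $C^N\nm{L^Nw}/(2N)!$. This is a dual counterpart of the truncated series of the flatness approach \cite{MRR14}. It comes from a B\'ezout identity between entire functions, a point of view found in \cite{WM10}. A discrete inequality of Gorny type \cite{Gor39} turns the formula into relaxed observability inequalities with a free parameter $N$. We then iterate in time as Lebeau and Robbiano did \cite{LR95}; see \cite{Zhe08,BHLR11} for discrete versions, and \cite{LTT13,Mar26} for the treatment of nonlinear terms by time iteration. The lower bounds use the classical cut-off functions of \cite[Section 1.3]{Hor90} and a holomorphic branch of the symbol of $L$. Such branches serve in \cite{BKL20} to disprove the observability of parabolic-transport systems.

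\subsection{Outline}

Section \ref{sec:notation} fixes the functional setting. The observability inequalities are proved in Section \ref{sec:obs}, and Theorem \ref{thm:upper} in Section \ref{sec:control}. Section \ref{sec:lower} contains the proofs of Theorems \ref{thm:lower} and \ref{thm:main}, and Section \ref{sec:conc} some remarks. Two appendices hold the auxiliary results.

\section{Notation and basic facts for the time-discrete scheme}\label{sec:notation}

From now on we write $k=\dt$. The letter $C$ stands for positive constants that depend only on $T$, $\omega$ and the coefficients. The step $k$ is always smaller than a constant of the same kind, and $k<1$. States and controls are real, and we complexify when a complex parameter is used.

Let $H=[L^2(\Omega)]^2$, with inner product $(\cdot,\cdot)$, and $V=H^1_0(\Omega)\times H^2_0(\Omega)$. Define
\begin{align*}
A(u,v)&=\big(-\Gamma u''+cu'-\alpha_0v-\alpha_1v',\ \gamma v''''+v'''+av''-\beta_0u-\beta_1u'\big),\\
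\mathcal N(u,v)&=\big(0,\tfrac12(\nu_1u^2+\nu_2v^2)'\big),\qquad Bh=(0,\chi_\omega h).
\end{align*}
The operator $A$ maps $V$ to $V'$. As an operator in $H$ it has domain $(H^2\times H^4)\cap V$. Its adjoint $L=A^*$ has the same domain and acts as $\sL(\difx)$, where
\begin{equation}\label{eq:symbol}
\sL(\zeta)=\begin{pmatrix}P(\zeta)&-\beta(\zeta)\\-\alpha(\zeta)&Q(\zeta)\end{pmatrix},\qquad
\begin{aligned}
P(\zeta)&=-\Gamma\zeta^2-c\zeta,&\alpha(\zeta)&=\alpha_0-\alpha_1\zeta,\\
Q(\zeta)&=\gamma\zeta^4-\zeta^3+a\zeta^2,&\beta(\zeta)&=\beta_0-\beta_1\zeta.
\end{aligned}
\end{equation}
Also $B^*(p,q)=q|_\omega$. System \eqref{eq:scheme} is the case $f^{n+1}=-\mathcal N(y^{n+1})$ of
\begin{equation}\label{eq:abstract}
\frac{y^{n+1}-y^n}{k}+Ay^{n+1}=Bh^{n+\frac12}+f^{n+1}.
\end{equation}
We write $\bar y$ for the solution with the same $y^0$ and $h$ and with $f=0$, and we set $R=(\Id+kL)^{-1}$. The next two lemmas are standard. Their proofs are in Appendix \ref{app:aux}.

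\begin{lem}\label{lem:linear}
Let $m\in\inter{1,M}$. For $y^0\in H$, $h^{n+\frac12}\in L^2(\omega)$ and $f^{n+1}\in V'$, equation \eqref{eq:abstract} has a unique solution $y^1,\dots,y^m\in V$, and
\begin{equation}\label{eq:energy}
\max_{n\le m}\nm{y^n}\le C\Big(\nm{y^0}+\nm h_m+\max_{1\le n\le m}\nm{f^n}_{V'}\Big).
\end{equation}
Moreover, $R$ is well defined and, for $1\le N\le n\le M$,
\begin{equation}\label{eq:smoothing}
\nm{R^n}\le C,\qquad \nm{L^NR^n}\le\Big(\frac{CN}{nk}\Big)^N.
\end{equation}
\end{lem}

\begin{lem}\label{lem:nonlinear}
There are $\rho_0>0$ and $C_0\ge1$, independent of $k$ and of $m\in\inter{1,M}$, with the following properties. For given $y^0$ and $h$, the first $m$ steps of \eqref{eq:scheme} have at most one solution with $\max_{n\le m}\nm{y^n}\le\rho_0$. If $\nm{y^0}+\nm h_m\le1/C_0$, this solution exists and
\[
\max_{n\le m}\nm{y^n-\bar y^n}\le C_0\big(\nm{y^0}+\nm h_m\big)^2.
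\]
\end{lem}

Finally, since $\bar y^{n+1}=R^*(\bar y^n+kBh^{n+\frac12})$, we have the duality identity
\begin{equation}\label{eq:duality}
(\bar y^m,z)=(y^0,R^mz)+k\sum_{n=0}^{m-1}\big(h^{n+\frac12},B^*R^{m-n}z\big)_{L^2(\omega)},\qquad z\in H.
\end{equation}

\section{A family of relaxed observability inequalities}\label{sec:obs}

The sequence $z_n=R^nz$ solves the adjoint of the linear scheme, with time reversed. Its observation over $m$ steps is
\[
\Obs_m(z)=\Big(k\sum_{n=1}^m\nm{B^*R^nz}_{L^2(\omega)}^2\Big)^{1/2}.
\]

\begin{prop}\label{prop:obs}
There is $C_1\ge1$ such that, for all integers $1\le N\le m\le M$ and all $z\in H$,
\begin{equation}\label{eq:obs}
\nm{R^mz}\le C_1^N\,\Obs_m(z)+\Big(\frac{C_1}{Nmk}\Big)^N\nm z.
\end{equation}
\end{prop}

The integer $N$ plays the part of the large parameter in a Carleman estimate. What matters is that it may be as large as the number of time steps.

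\subsection{Preliminaries on the spatial operator}

For $\lambda\in\mathbb C$ let
\[
D_\lambda(\zeta)=\det(\sL(\zeta)-\lambda)=(P(\zeta)-\lambda)(Q(\zeta)-\lambda)-\alpha(\zeta)\beta(\zeta).
\]
This polynomial has degree six in $\zeta$ and leading coefficient $-\Gamma\gamma$.

\begin{lem}\label{lem:E}
There is an entire function $(\lambda,x)\mapsto E_\lambda(x)$ such that
\[
D_\lambda(\difx)E_\lambda=0,\qquad E_\lambda^{(j)}(0)=0\ \text{ for } j\le4,\qquad E_\lambda^{(5)}(0)=-\frac1{\Gamma\gamma},
\]
and $|E_\lambda^{(j)}(x)|\le Ce^{C\sqrt{|\lambda|}}$ for $|x|\le1$ and $j\le10$.
\end{lem}

\begin{proof}
Let $\varrho_\lambda=C(1+|\lambda|)^{1/2}$ with $C$ large. For $|\zeta|\ge\varrho_\lambda$ we have $|P-\lambda|\ge\Gamma|\zeta|^2/2$ and $|Q-\lambda|\ge\gamma|\zeta|^4/2$. As $\alpha\beta$ has degree at most two, also $|D_\lambda(\zeta)|\ge1$ there. Set
\[
E_\lambda(x)=\frac1{2\pi i}\oint_{|\zeta|=\varrho_\lambda}\frac{e^{\zeta x}}{D_\lambda(\zeta)}\,d\zeta .
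\]
The equation and the bounds follow by differentiating under the integral. The circle can be enlarged without changing the integral. This shows that $E$ is entire and, letting the radius tend to infinity, gives the values at $x=0$.
\end{proof}

\subsection{A representation formula with only one observation}

\begin{prop}\label{prop:rep}
There are bounded operators $F_j:L^2(\omega)\to H$ and $G_j:H\to H$, $j\ge0$, such that
\begin{equation}\label{eq:FG}
\nm{F_j}+\nm{G_j}\le\frac{C^{j+1}}{(2j)!}
\end{equation}
and, for every $N\ge1$ and every $w$ in the domain of $L^N$,
\begin{equation}\label{eq:rep}
w=\sum_{j=0}^{N-1}F_jB^*L^jw+G_{N-1}L^Nw.
\end{equation}
\end{prop}

\begin{proof}
Call a family of bounded operators \emph{admissible} if it is an entire function of $\lambda$ with norm at most $Ce^{C\sqrt{|\lambda|}}$. We first construct admissible families $F(\lambda):L^2(\omega)\to H$ and $G(\lambda):H\to H$ such that
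\begin{equation}\label{eq:bezout}
w=F(\lambda)B^*w+G(\lambda)(L-\lambda)w
\end{equation}
for all $\lambda\in\mathbb C$ and all $w$ in the domain of $L$.

\smallskip
\textit{Step 1. The observed component.} Let $w=(p,q)$ be smooth on $[0,1]$, with no boundary conditions for the moment, and let $(f,g)=(\sL(\difx)-\lambda)w$. By \eqref{eq:symbol},
\begin{equation}\label{eq:elim}
D_\lambda(\difx)q=\alpha(\difx)f+(P(\difx)-\lambda)g .
\end{equation}
Fix $x_1<x_2$ with $[x_1,x_2]\subset\omega$, and $\eta\in C^\infty(\R)$ with $\eta=0$ on $(-\infty,x_1]$ and $\eta=1$ on $[x_2,\infty)$. Put
\[
\mathcal K(x,x')=\mathbf 1_{\{x'<x\}}E_\lambda(x-x')+(\eta(x')-1)E_\lambda(x-x').
\]
For $x\in\Omega$, the function $\mathcal K(x,\cdot)$ is of class $C^4$ and vanishes outside $[\min(x,x_1),\max(x,x_2)]$. So it has compact support in $\Omega$. By Lemma \ref{lem:E}, in the sense of distributions,
\[
D_\lambda(-\partial_{x'})\mathcal K(x,\cdot)=\delta_x+\Phi(x,\cdot),\qquad
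\Phi(x,x')=D_\lambda(-\partial_{x'})\big[(\eta(x')-1)E_\lambda(x-x')\big].
\]
The function $\Phi$ is smooth and vanishes for $x'\notin[x_1,x_2]$. Testing \eqref{eq:elim} against $\mathcal K(x,\cdot)$ gives
\begin{equation}\label{eq:q}
q(x)=-\int_\omega\Phi\,q\,dx'+\int_\Omega\Big[f\,\alpha(-\partial_{x'})\mathcal K+g\,\big(P(-\partial_{x'})-\lambda\big)\mathcal K\Big]dx'.
\end{equation}

For $j\le4$, the integral operator with kernel $\partial_{x'}^j\mathcal K$ is admissible from $L^2(\Omega)$ to $H^{6-j}(\Omega)$. Indeed, the second part of $\mathcal K$ is smooth. The first part gives, up to sign, $g\mapsto\int_0^xE^{(j)}_\lambda(x-x')g(x')\,dx'$. Its first $5-j$ derivatives produce no boundary term, and the next one produces $-g(x)/(\Gamma\gamma)$. The bounds come from Lemma \ref{lem:E}. Hence \eqref{eq:q} has the form
\begin{equation}\label{eq:q2}
q=\widetilde F(\lambda)(q|_\omega)+\widetilde G(\lambda)(f,g),
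\end{equation}
where $\widetilde F$ and $\widetilde G$ are admissible with values in $H^4(\Omega)$. By density, \eqref{eq:q2} holds for all $w\in H^2\times H^4$.

\smallskip
\textit{Step 2. The other component.} By \eqref{eq:coupling}, there is a bounded operator $J$ on $L^2(\Omega)$ with $J\alpha(\difx)p=p$ for all $p\in H_0^1(\Omega)$. Namely, $J=\alpha_0^{-1}\Id$ if $\alpha_1=0$, and otherwise
\[
J\varphi(x)=-\frac1{\alpha_1}\int_0^xe^{\alpha_0(x-x')/\alpha_1}\varphi(x')\,dx'.
\]
If $w$ is in the domain of $L$, the definition of $g$ then gives $p=J\big[(Q(\difx)-\lambda)q-g\big]$. Substituting \eqref{eq:q2} into this formula yields \eqref{eq:bezout}.

\smallskip
\textit{Step 3. Expansion in $\lambda$.} Write $F(\lambda)=\sum_jF_j\lambda^j$ and $G(\lambda)=\sum_jG_j\lambda^j$. For $j\ge1$, Cauchy's inequality on $|\lambda|=j^2$ gives $\nm{F_j}+\nm{G_j}\le Ce^{Cj}j^{-2j}$. This implies \eqref{eq:FG}. Comparing powers of $\lambda$ in \eqref{eq:bezout}, we get
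\[
w=F_0B^*w+G_0Lw,\qquad G_{j-1}w=F_jB^*w+G_jLw\quad(j\ge1).
\]
The first identity is \eqref{eq:rep} for $N=1$. The second one, with $j=N$ and $L^Nw$ in place of $w$, leads from $N$ to $N+1$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:obs}}

Write $t=mk$, $z_n=R^nz$ and $\Obs=\Obs_m(z)$. If $Nt\le8$, then \eqref{eq:obs} follows from $\nm{R^m}\le C$ for $C_1$ large. So we assume $Nt>8$.

\smallskip
\textit{Step 1. Choice of the observation times.} Let $\ell=\lceil1/(N^2k)\rceil$, so that $\ell k\ge N^{-2}$. If $\ell\ge2$, then moreover
\begin{equation}\label{eq:ell}
\ell k\le2N^{-2},\qquad N\ell\le\frac{2m}{Nt}\le\frac m4 .
\end{equation}
In all cases $N\ell\le m$. As $n$ ranges over $\inter{m-\ell+1,m}$, the sets $\{n-i\ell:0\le i<N\}$ are $\ell$ disjoint subsets of $\inter{1,m}$. Hence we can fix one such $n$ with
\begin{equation}\label{eq:pigeon}
\max_{0\le i<N}\nm{B^*z_{n-i\ell}}_{L^2(\omega)}\le(\ell k)^{-1/2}\Obs\le N\Obs .
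\end{equation}
Let $S=(CN/t)^N\nm z$ with $C$ large. If $\ell=1$, then $n=m$ and $\nm{L^Nz_n}\le S$ by \eqref{eq:smoothing}. If $\ell\ge2$, then by \eqref{eq:ell} every index $n-i$ with $0\le i\le(N-1)\ell$ is at least $3m/4\ge N$. So $\nm{L^Nz_{n-i}}\le S$ for all these $i$.

\smallskip
\textit{Step 2. Discrete time derivatives of the observation.} Put $f(i)=B^*z_{n-i}$ for $0\le i\le(N-1)\ell$, and $\Delta f(i)=f(i+1)-f(i)$. Since $z_{i-1}-z_i=kLz_i$, we have $\Delta^jf(i)=k^jB^*L^jz_{n-i}$. We apply Lemma \ref{lem:gorny} to $f$. The last term in that lemma is absent if $\ell=1$. If $\ell\ge2$, it is at most $(e\ell k)^NS\le(2e)^NN^{-2N}S$. With \eqref{eq:pigeon} and $(\ell k)^{-j}\le N^{2j}$, we obtain
\[
\nm{B^*L^jz_n}_{L^2(\omega)}\le4^NN^{2j}\big(N\Obs+(2e)^NN^{-2N}S\big),\qquad0\le j<N.
\]

\smallskip
\textit{Step 3. Conclusion.} We use \eqref{eq:rep} with $w=z_n$. Since $\sum_jC^jN^{2j}/(2j)!\le e^{\sqrt CN}$ and $1/(2N-2)!\le C^NN^{-2N}$, it follows that
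\[
\nm{z_n}\le C^N\Obs+C^NN^{-2N}S\le C^N\Obs+\Big(\frac C{Nt}\Big)^N\nm z.
\]
Finally $\nm{z_m}\le C\nm{z_n}$ by \eqref{eq:smoothing}. \qed

\section{$\phi(\dt)$-controllability}\label{sec:control}

We first control the nonlinear scheme on one block of time steps. Then we concatenate blocks along which the parameter $N$ increases.

\subsection{Controllability on one block}

\begin{prop}\label{prop:block}
There is a constant $\Lambda\ge16$ such that, for all $1\le N\le m\le M$ and $\nm{y^0}\le\Lambda^{-N}$, there is a control for which the solution of the first $m$ steps of \eqref{eq:scheme} exists and
\[
\nm h_m\le\Lambda^N\nm{y^0},\qquad
\nm{y^m}\le\frac12\bigg[\Big(\frac\Lambda{Nmk}\Big)^N+\Lambda^N\nm{y^0}\bigg]\nm{y^0}.
\]
\end{prop}

\begin{proof}
Let $\vartheta=(C_1/(Nmk))^N$, and give $L^2(\omega)^m\times H$ the norm $(\varphi,z)\mapsto C_1^N\nm\varphi_m+\vartheta\nm z$. Consider the subspace of pairs $\big((B^*R^{m-n}z)_{0\le n<m},z\big)$ with $z\in H$. By \eqref{eq:obs}, the linear form that sends such a pair to $(y^0,R^mz)$ has norm at most $\nm{y^0}$. The Hahn-Banach theorem gives $h$ and $\tilde y$ with $\nm h_m\le C_1^N\nm{y^0}$, $\nm{\tilde y}\le\vartheta\nm{y^0}$ and
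\[
(y^0,R^mz)=-k\sum_{n=0}^{m-1}\big(h^{n+\frac12},B^*R^{m-n}z\big)_{L^2(\omega)}+(\tilde y,z),\qquad z\in H.
\]
By \eqref{eq:duality}, $\bar y^m=\tilde y$. Take $\Lambda=16C_0C_1^2$. Then $\nm{y^0}+\nm h_m\le(2C_1)^N\nm{y^0}\le1/C_0$, so Lemma \ref{lem:nonlinear} applies. It gives
\[
\nm{y^m}\le\vartheta\nm{y^0}+C_0(2C_1)^{2N}\nm{y^0}^2,
\]
which implies the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}

\textit{Step 1. The blocks.} For an integer $N\ge1$ define
\[
m(N)=N+\Big\lfloor\frac{\Lambda^2}{Nk}\Big\rfloor,\qquad\varepsilon(N)=\max\Big(\Lambda,\frac{N^2k}\Lambda\Big)^{-N}.
\]
The function $\varepsilon$ is decreasing. We have $Nm(N)k\ge\max(\Lambda^2,N^2k)$, and $(4X)^2\le X^3$ for $X\ge16$. Therefore
\begin{equation}\label{eq:eps}
\Big(\frac\Lambda{Nm(N)k}\Big)^N\le\varepsilon(N)\le\Lambda^{-N},\qquad
\varepsilon(N)\le\Big(\frac\Lambda{N^2k}\Big)^N,\qquad\varepsilon(N)^3\le\varepsilon(2N).
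\end{equation}
Set
\[
N_0=\lceil8\Lambda^2/\sigma\rceil,\qquad N_i=2^{\lfloor i/4\rfloor}N_0,\qquad\pi_i=\prod_{l<i}\varepsilon(N_l).
\]
We have $N_0\le C/\sigma\le C|\log k|$. For small $k$ this gives $N_0^2k\le\Lambda^2$, hence $\varepsilon(N_0)=\Lambda^{-N_0}$. So the hypothesis on $y_0$, with $C$ large, implies $\nm{y_0}\le\varepsilon(N_0)^2$. We also have
\begin{equation}\label{eq:pi}
\varepsilon(N_0)^2\pi_i\le\varepsilon(N_i)^2,\qquad i\ge0.
\end{equation}
For multiples of four this follows by induction from $\varepsilon(N)^6\le\varepsilon(2N)^2$. For the other indices it holds because $\pi_i$ decreases.

Let $i_*$ be the first index with $\sum_{i\le i_*}m(N_i)\ge M$. We divide the $M$ steps into consecutive blocks, with lengths $m_i$ and parameters $n_i$ given by
\[
m_i=m(N_i),\quad n_i=N_i\quad(i<i_*),\qquad m_{i_*}=M-\sum_{i<i_*}m_i,\quad n_{i_*}=\min(N_{i_*},m_{i_*}).
\]
For all $i\le i_*$ we have $1\le n_i\le m_i\le M$ and $m_i-n_i\le\Lambda^2/(N_ik)$.

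\smallskip
\textit{Step 2. The control and its cost.} On block $i$ we apply Proposition \ref{prop:block} with $(N,m)=(n_i,m_i)$. Let $Y_i$ be the state at the start of that block. We show by induction that $\nm{Y_i}\le\pi_i\nm{y_0}$ for $i\le i_*$. This is clear for $i=0$. If it holds for $i$, then $\nm{Y_i}\le\varepsilon(N_i)^2$ by \eqref{eq:pi}. Hence
\begin{equation}\label{eq:quadratic}
\Lambda^{n_i}\nm{Y_i}\le\varepsilon(N_i)\le\varepsilon(n_i)\le1,
\end{equation}
and the proposition applies. For $i<i_*$, it gives $\nm{Y_{i+1}}\le\varepsilon(N_i)\nm{Y_i}$ by \eqref{eq:eps} and \eqref{eq:quadratic}. This completes the induction.

The concatenated trajectory stays in the ball of radius $\rho_0$, so it is the solution of \eqref{eq:scheme}. By \eqref{eq:pi}, the cost satisfies
\[
\nm h_M\le\sum_{i\le i_*}\Lambda^{N_i}\pi_i\nm{y_0}\le\Lambda^{2N_0}\sum_{i\ge0}\Lambda^{-N_i}\nm{y_0}\le\Lambda^{2N_0}\nm{y_0}\le e^{C/\sigma}\nm{y_0}.
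\]

\smallskip
\textit{Step 3. The final state.} By \eqref{eq:eps}, \eqref{eq:quadratic} and $m_i\ge n_i$, each block multiplies the norm of the state by at most $(\Lambda/(n_i^2k))^{n_i}$. This includes the last block. With $t_i=n_ik$ we get
\begin{equation}\label{eq:product}
\nm{y^M}\le(\Lambda k)^{\sum_in_i}\exp\Big(\frac2k\sum_{i\le i_*}t_i\log\frac1{t_i}\Big)\nm{y_0}.
\end{equation}
Since $\sum_{i\ge0}1/N_i=8/N_0$,
\[
M\ge\sum_{i\le i_*}n_i\ge M-\frac{8\Lambda^2}{N_0k}\ge\frac{T-\sigma}k .
\]
All the $t_i$ are at most $T$, and for $i<i_*$ they double every four indices. As $t\log(1/t)\le\sqrt t$ for $t>0$,
\[
\sum_{i\le i_*}t_i\log\frac1{t_i}\le\sqrt T\Big(1+\frac4{1-2^{-1/2}}\Big)\le15\sqrt T.
\]
So \eqref{eq:product} gives $\nm{y^M}\le\Lambda^{T/k}e^{30\sqrt T/k}k^{(T-\sigma)/k}\nm{y_0}$. \qed

\section{Optimality}\label{sec:lower}

For the proof of Theorem \ref{thm:lower}, fix $x_0$ and $d\in(0,1/8]$ such that $\mathcal I=(x_0-4d,x_0+4d)$ lies in $\Omega\setminus\overline\omega$. We build adjoint solutions localized in $\mathcal I$. To obtain the right exponent, they must follow the eigenvalue of $\sL(\zeta)$ of order $\zeta^2$ and avoid the one of order $\zeta^4$.

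\begin{lem}\label{lem:branch}
There are $r\ge1$ and functions $\mu$ and $b$, holomorphic near $\{|\zeta|\ge r\}$ and real on the real axis, such that $\se(\zeta)=(1,b(\zeta))$ satisfies
\[
\sL(\zeta)\se(\zeta)=\mu(\zeta)\se(\zeta),\qquad|b(\zeta)|\le1,\qquad|\mu(\zeta)+\Gamma\zeta^2|\le C|\zeta|\qquad\text{for }|\zeta|\ge r.
\]
\end{lem}

\begin{proof}
The eigenvalue equation means that $\mu=P-\beta b$ and $\beta b^2+(Q-P)b-\alpha=0$. For large $|\zeta|$ it is solved, with the principal square root, by
\[
b=\frac{2\alpha}{Q-P}\bigg(1+\sqrt{1+\frac{4\alpha\beta}{(Q-P)^2}}\bigg)^{-1}=O(|\zeta|^{-3}).\qedhere
\]
\end{proof}

We take $k$ so small that $M\ge2r$ and $kM^2=T^2/k\ge1$.

\subsection{Proof of Theorem \ref{thm:lower}(i): the size of the target}

Write $b(\zeta)=\sum_{j\ge0}b_j\zeta^{-j}$. The $b_j$ are real and $|b_j|\le r^j$. Consider the polynomial part of $\zeta^{2M}\se(\zeta)$,
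\[
W(\zeta)=\Big(\zeta^{2M},\ \sum_{j\le2M}b_j\zeta^{2M-j}\Big).
\]
For $|\zeta|\ge M$ we have $|W(\zeta)-\zeta^{2M}\se(\zeta)|\le r^{2M}$ and $k|\zeta|^2\ge1$. Therefore
\[
\big|(\Id+k\sL(\zeta))^MW(\zeta)\big|\le(Ck|\zeta|^2)^M|\zeta|^{2M}+(Ck|\zeta|^4)^Mr^{2M}\le(Ck)^M|\zeta|^{4M}.
\]
The vector on the left is a polynomial, so the maximum principle gives
\begin{equation}\label{eq:W}
\big|(\Id+k\sL(\zeta))^MW(\zeta)\big|\le(Ck)^M\max(M,|\zeta|)^{4M},\qquad\zeta\in\mathbb C.
\end{equation}

Fix a real $\psi_0\in C_c^\infty(x_0-d,x_0+d)$ with integral one. Let $\psi$ be its convolution with $4M$ copies of the uniform probability density on $[-d/(4M),d/(4M)]$. Then $\psi\in C_c^\infty(\mathcal I)$, $\int\psi=1$, and
\[
|\widehat\psi(\xi)|\le\min\Big(1,\frac{4M}{d|\xi|}\Big)^{4M}|\widehat\psi_0(\xi)|,\qquad\xi\in\R.
\]
Put $w=W(\difx)\psi$ and $z=(\Id+kL)^Mw$. By \eqref{eq:W} and Plancherel's theorem, $\nm z\le(Ck)^MM^{4M}$. By Taylor's formula at $x=0$,
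\[
\nm w\ge\nm{\psi^{(2M)}}_{L^1(\Omega)}\ge(2M-1)!\,\nm\psi_{L^\infty}\ge(2M-1)!\ge C^{-M}M^{2M}.
\]
For $n\le M$, the function $R^nz=(\Id+kL)^{M-n}w$ is supported in $\mathcal I$, so $B^*R^nz=0$. Take $y_0=w/\nm w$. Then \eqref{eq:duality} gives $(y^M,z)=\nm w$ for every control. Hence
\[
\nm{y^M}\ge\frac{\nm w}{\nm z}\ge(CkM^2)^{-M}\ge e^{-C/k}k^{T/k},
\]
which is the claim. \qed

\subsection{Proof of Theorem \ref{thm:lower}(ii): the cost}

Let $s=\lceil\sigma/k\rceil$ and $N=\lfloor\epsilon/\sigma\rfloor$, where $\epsilon\in(0,1]$ will be fixed in Step 4. For small $k$ we have $s\le M$, $sk\le2\sigma$ and $N\le|\log k|$. In particular $kN^2$ is as small as we wish. Once $\epsilon$ is fixed, we can make $N$ as large as we wish by decreasing $\sigma_0$, and we assume $N\ge4r$. The constants in Steps 1--3 do not depend on $\epsilon$. We write $\tilde x=x-x_0$.

\smallskip
\textit{Step 1. An adjoint solution on the whole line.} Set
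\[
\Psi(\zeta)=\zeta^{-6}\Big(\sinh\frac{d\zeta}N\Big)^N\bigg(\frac{\sinh(d\zeta/(2M))}{d\zeta/(2M)}\bigg)^{2M}.
\]
From $|\sinh X|\le\min(1,|X|)e^{|\re X|}$ we get
\begin{equation}\label{eq:Psi}
|\Psi(\zeta)|\le|\zeta|^{-6}e^{2d|\re\zeta|}\min\Big(1,\frac{d|\zeta|}N\Big)^N\min\Big(1,\frac{2M}{d|\zeta|}\Big)^{2M}.
\end{equation}
For $|\zeta|\ge r$ we have $|1+k\mu|\le Ck\max(M,|\zeta|)^2$. So, for $s\le n\le M$ and $|\zeta|\ge r$,
\begin{equation}\label{eq:pos}
|1+k\mu|^{n-s}\min\Big(1,\frac{2M}{d|\zeta|}\Big)^{2M}\le C^M(kM^2)^{M-s}\le e^{C/k}k^{-(T-\sigma)/k}.
\end{equation}
In the region $\{|\zeta|\ge r,\ |\re\zeta|\le N\}$, Lemma \ref{lem:branch} gives $\re\mu\ge-CN^2$. As $kN^2$ is small, $1+k\mu$ does not vanish in this region, and there
\begin{equation}\label{eq:neg}
|1+k\mu|^{n-s}\le e^{C_*\sigma N^2},\qquad0\le n\le s,
\end{equation}
for some constant $C_*$. For $n\in\inter{0,M}$ define
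\[
Z^n(x)=\frac1{2\pi i}\int_{\re\zeta=2r}e^{\zeta\tilde x}\,(1+k\mu(\zeta))^{n-s}\,\Psi(\zeta)\,\se(\zeta)\,d\zeta .
\]
By these bounds, $Z^n\in C^4(\R)$. It is real, by the symmetry $\zeta\mapsto\bar\zeta$. Lemma \ref{lem:branch} and \eqref{eq:pos} give, for some constant $C_2$,
\begin{equation}\label{eq:Z}
Z^{n+1}=(\Id+k\sL(\difx))Z^n,\qquad\nm{Z^M}\le e^{C_2/k}k^{-(T-\sigma)/k}.
\end{equation}

\smallskip
\textit{Step 2. Smallness away from $x_0$.} We claim that for $|\tilde x|\ge3d$, $j\le3$ and $n\in\inter{0,M}$,
\begin{equation}\label{eq:tail}
|\difx^jZ^n(x)|\le C\,\mathbf 1_{\{\tilde x>0\}}\,e^{r\tilde x}\Big(\frac{dr}N\Big)^N+Ce^{C_*\sigma N^2}e^{-N(|\tilde x|-2d)}.
\end{equation}
Move the line of integration to $\re\zeta=X$ if $\tilde x<0$, and to $\re\zeta=-X$ if $\tilde x>0$. If $n<s$, take $X=N$. By \eqref{eq:Psi} and \eqref{eq:neg}, the new integral is bounded by the last term of \eqref{eq:tail}. If $n\ge s$, let $X\to\infty$. By \eqref{eq:Psi} and \eqref{eq:pos}, the new integral tends to zero.

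When $\tilde x>0$, the move also produces the integral over the circle $|\zeta|=r$. On this circle $|k\mu|\le Ck$, so $|1+k\mu|^{n-s}\le C$. Also $|\Psi|\le C(dr/N)^N$ there. This gives the first term of \eqref{eq:tail}.

\smallskip
\textit{Step 3. A lower bound for $Z^0$.} Let $\zeta=2r+i\xi$ with $|\xi-\pi N/(2d)|\le1$. Then $|\zeta|\le CN$ and
\[
|\sinh(d\zeta/N)|^N\ge|\sin(d\xi/N)|^N\ge\cos^N(d/N)\ge\tfrac12 .
\]
Since $|\sinh X/X|\ge1-|X|^2$ for $|X|\le1$, the last factor of $\Psi$ has modulus at least $1-CN^2/M\ge1/2$. After increasing $C_*$, we also have $|1+k\mu|^{-s}\ge e^{-sk|\mu|}\ge e^{-C_*\sigma N^2}$. As $|\se|\ge1$, Plancherel's theorem yields
\begin{equation}\label{eq:mass}
\nm{e^{-2r\tilde x}Z^0}_{L^2(\R)}\ge C^{-1}N^{-6}e^{-C_*\sigma N^2}.
\end{equation}

\smallskip
\textit{Step 4. Localization and conclusion.} Fix $\epsilon=\min(1,d/(4C_*))$, so that $C_*\sigma N^2\le dN/4$. Let $\chi\in C_c^\infty(\mathcal I)$ satisfy $0\le\chi\le1$ and $\chi=1$ for $|\tilde x|\le3d$. Since $(dr/N)^N\le Ce^{-dN}$ and $N\ge4r$, estimate \eqref{eq:tail} gives
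\[
\nm{e^{-2r\tilde x}Z^0}_{L^2(|\tilde x|\ge3d)}+\max_n\big\|[\sL(\difx),\chi]Z^n\big\|\le Ce^{-3dN/4}.
\]
Together with \eqref{eq:mass}, this shows that $\nm{\chi Z^0}\ge e^{-dN/2}$ for $N$ large.

The function $\chi Z^n$ belongs to the domain of $L$ and vanishes on $\omega$. Testing the linear scheme against it and using \eqref{eq:Z}, we find
\[
(y^n,\chi Z^n)=\big(y^{n+1},(\Id+kL)(\chi Z^n)\big)=(y^{n+1},\chi Z^{n+1})+k\big(y^{n+1},[\sL(\difx),\chi]Z^n\big).
\]
Take $y_0=\chi Z^0/\nm{\chi Z^0}$ and sum over $n$. By \eqref{eq:energy} and \eqref{eq:Z},
\[
e^{-dN/2}\le e^{C_2/k}k^{-(T-\sigma)/k}\nm{y^M}+C(1+\nm h_M)e^{-3dN/4}.
\]
Suppose that $\nm{y^M}\le e^{-(C_2+1)/k}k^{(T-\sigma)/k}$. Then the first term on the right is at most $e^{-1/k}\le\frac12e^{-dN/2}$. Hence $1+\nm h_M\ge C^{-1}e^{dN/4}$. For $\sigma_0$ small, this gives $\nm h_M\ge e^{dN/8}\ge e^{d\epsilon/(16\sigma)}$. \qed

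\subsection{Proof of Theorem \ref{thm:main}}

Assume \eqref{eq:iff}. Then there is $\sigma\in(0,T/2)$ such that $\sqrt{\phi(k)}\ge k^{(T-2\sigma)/k}$ for small $k$. Also $e^{C/k}k^{\sigma/k}\le1$ for small $k$. So Theorem \ref{thm:upper}, with this fixed $\sigma$, gives \eqref{eq:phi}.

Conversely, let $\overline\omega\ne[0,1]$. Suppose that \eqref{eq:phi} holds with constants $K,\delta$ and that \eqref{eq:iff} fails. Let $C,\sigma_0$ be the constants of Theorem \ref{thm:lower} for the linear part of the scheme, and fix $\sigma\in(0,\sigma_0]$ with $e^{1/(C\sigma)}>K$. There are arbitrarily small $k=T/M$ with $\sqrt{\phi(k)}\le k^{(T-\sigma/2)/k}$. Fix one so small that \eqref{eq:phi} and Theorem \ref{thm:lower}(ii) apply and
\[
2K\sqrt{\phi(k)}\le e^{-C/k}k^{(T-\sigma)/k}.
\]
Let $y_0$ be the datum of Theorem \ref{thm:lower}(ii). For $0<\tau\le\delta$, let $h_\tau$ be a control satisfying \eqref{eq:phi} for the datum $\tau y_0$. By Lemma \ref{lem:nonlinear}, for small $\tau$ the solution of the linear scheme with datum $y_0$ and control $h_\tau/\tau$ satisfies
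\[
\nm{\bar y^M}\le K\sqrt{\phi(k)}+C_0(1+K)^2\tau\le2K\sqrt{\phi(k)}.
\]
Since $\nm{h_\tau/\tau}_M\le K<e^{1/(C\sigma)}$, this contradicts Theorem \ref{thm:lower}(ii). \qed

\section{Concluding remarks}\label{sec:conc}

The smallest target that the scheme can reach is dictated by the heat equation. Each time step gains a factor of order $\dt$. To keep the controls bounded one must give up this gain on a time interval of some length $\sigma>0$, and the logarithm of the cost is then of order $1/\sigma$.

The three theorems remain true when the control acts in the heat equation, if \eqref{eq:coupling} is replaced by $(\beta_0,\beta_1)\ne(0,0)$. Only Steps 1 and 2 of Proposition \ref{prop:rep} change. In place of \eqref{eq:elim} one uses $D_\lambda(\difx)p=(Q(\difx)-\lambda)f+\beta(\difx)g$. The mapping property of $\partial_{x'}^j\mathcal K$ for $j\le4$ then recovers $p$ in $H^2(\Omega)$. Next, $q$ is obtained from $\beta(\difx)q=(P(\difx)-\lambda)p-f$ and $q(0)=0$.

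Some questions remain. We have not identified the best constants in the factors $e^{C/\dt}$ and $e^{C/\sigma}$. The nonlinear result is local, as in the continuous theory \cite{CMP15,CC16}. Finally, our argument uses constant coefficients and a continuous space variable, so it does not cover controllability to trajectories or fully discrete schemes.

\appendix

\section{A time-discrete interpolation inequality}\label{app:gorny}

We write $\Delta f(i)=f(i+1)-f(i)$ and $\Delta_\ell f(i)=f(i+\ell)-f(i)$.

\begin{lem}\label{lem:gorny}
Let $N,\ell\ge1$ be integers, and let $f$ map $\inter{0,(N-1)\ell}$ to a normed space. For $0\le j<N$,
\[
\nm{\Delta^jf(0)}\le4^N\ell^{-j}\Big(\max_{0\le i<N}\nm{f(i\ell)}+(e\ell)^N\max_{0\le i\le(N-1)\ell-N}\nm{\Delta^Nf(i)}\Big).
\]
The last maximum is zero when its range is empty, in particular when $\ell=1$.
\end{lem}

\begin{proof}
Call $X$ the quantity in parentheses. The polynomial $\Pi(x)=\sum_{j<N}\binom xj\Delta^jf(0)$ has degree less than $N$ and satisfies $\Delta^j\Pi(0)=\Delta^jf(0)$ for $j<N$. Newton's formula reads
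\[
f(i)-\Pi(i)=\sum_{l=0}^{i-N}\binom{i-1-l}{N-1}\Delta^Nf(l).
\]
The coefficients on the right add up to $\binom iN\le(N\ell)^N/N!\le(e\ell)^N$. Hence $\nm{\Pi(i\ell)}\le X$ for $0\le i<N$. It follows that $\nm{\Delta_\ell^l\Pi(0)}\le2^lX$ for $l<N$, while $\Delta_\ell^l\Pi=0$ for $l\ge N$.

On polynomials, Newton's formula with step $\ell$ gives $\Delta=\Theta(\Delta_\ell)$, where $\Theta(\zeta)=\sum_{l\ge1}\binom{1/\ell}l\zeta^l$. Since $|\binom{1/\ell}l|\le1/\ell$, we have $|\Theta|\le1/\ell$ on $|\zeta|=1/2$. By Cauchy's inequality, the coefficient of $\zeta^l$ in $\Theta^j$ has modulus at most $2^l\ell^{-j}$. Thus
\[
\nm{\Delta^j\Pi(0)}\le\ell^{-j}\sum_{l<N}4^lX\le4^N\ell^{-j}X.\qedhere
\]
\end{proof}

\section{Proofs of the auxiliary lemmas}\label{app:aux}

\begin{proof}[Proof of Lemma \ref{lem:linear}]
For $v\in H_0^2(\Omega)$ we have $\nm{v'}_{L^2}^2\le\nm v_{L^2}\nm{v''}_{L^2}$. With Young's inequality, this gives $\kappa,\lambda_0>0$ such that
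\begin{equation}\label{eq:garding}
\re\langle Ay,y\rangle\ge\kappa\nm y_V^2-\lambda_0\nm y^2,\qquad y\in V.
\end{equation}
Let $4k\lambda_0\le1$. By the Lax-Milgram lemma, each step of \eqref{eq:abstract} has a unique solution, and $R$ exists with $\nm R\le(1-k\lambda_0)^{-1}$. So $\nm{R^n}\le C$ for $n\le M$. Testing \eqref{eq:abstract} against $y^{n+1}$ gives
\[
(1-2k\lambda_0)\nm{y^{n+1}}^2\le\nm{y^n}^2+\frac k{2\kappa}\nm{Bh^{n+\frac12}+f^{n+1}}_{V'}^2,
\]
and \eqref{eq:energy} follows by iteration.

The operator $L$ is associated with a continuous form on $V$ that satisfies \eqref{eq:garding}. Hence $-L$ generates an analytic semigroup \cite[Chapter 1]{Ouh05}, and there is $\lambda_1>0$ such that $\nm{e^{-tL}}+t\nm{Le^{-tL}}\le Ce^{\lambda_1t}$ for $t>0$. For $2k\lambda_1\le1$, the formula for powers of the resolvent gives
\[
R^n=\frac1{k^n(n-1)!}\int_0^\infty t^{n-1}e^{-t/k}e^{-tL}\,dt.
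\]
Therefore, for $2\le n\le M$,
\[
\nm{LR^n}\le\frac{C(1-k\lambda_1)^{1-n}}{(n-1)k}\le\frac C{nk}.
\]
The last bound also holds for $n=1$, because $LR=(\Id-R)/k$. Finally, let $l=\lfloor n/N\rfloor\ge n/(2N)$. Then $L^NR^n=(LR^l)^NR^{n-Nl}$, which proves \eqref{eq:smoothing}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:nonlinear}]
Since $H_0^2(\Omega)\subset W^{1,\infty}(\Omega)$, we have
\[
\nm{\mathcal N(y)-\mathcal N(\tilde y)}_{V'}\le C(\nm y+\nm{\tilde y})\nm{y-\tilde y},\qquad y,\tilde y\in H.
\]
For a sequence $y\in H^{m+1}$ put $|y|_\infty=\max_n\nm{y^n}$. Let $\mathcal S(y)$ be the solution of \eqref{eq:abstract} with zero datum, zero control and $f^n=-\mathcal N(y^n)$. By \eqref{eq:energy}, there is a constant $C_3>0$ with
\[
|\mathcal S(y)-\mathcal S(\tilde y)|_\infty\le C_3(|y|_\infty+|\tilde y|_\infty)|y-\tilde y|_\infty .
\]
The solutions of \eqref{eq:scheme} are the fixed points of $y\mapsto\bar y+\mathcal S(y)$. This map is $\frac12$-Lipschitz on the ball of radius $\rho_0=1/(4C_3)$, which gives uniqueness. If $|\bar y|_\infty\le\rho_0/2$, it sends the ball of radius $2|\bar y|_\infty$ into itself. It then has a fixed point $y$ there, and $|y-\bar y|_\infty\le4C_3|\bar y|_\infty^2$. The lemma follows, since $|\bar y|_\infty\le C(\nm{y^0}+\nm h_m)$ by \eqref{eq:energy}.
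\end{proof}

\end{document}
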